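# The Zilber dichotomy for all minimal types in fields with free operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosa and Scanlon proved that the model companion $\mathcal D\text{-CF}_0$ of the theory of fields with free operators satisfies the Zilber dichotomy for *finite-dimensional* minimal types. They asked whether this restriction is necessary. We remove it: every type of SU-rank one is one-based or almost internal to the constants, and in the second case it has transcendence degree one. We deduce the canonical base property for all types of finite SU-rank. We also show that infinite-dimensional minimal types exist whenever there are at least two operators.

## 1. Introduction

We keep the standing assumptions of [MS, Assumptions 4.1]. Thus $A$ is a field of characteristic zero, and $\mathbb D=\mathcal D(A)$ is a finite-dimensional commutative $A$-algebra all of whose residue fields are $A$. Let $\pi_0,\dots,\pi_s:\mathbb D\to A$ be the residue maps.

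A *$\mathcal D$-field* is a field $K\supseteq A$ with an $A$-algebra homomorphism $e:K\to K\otimes_A\mathbb D$ such that $(1\otimes\pi_0)e=\mathrm{id}$. The coordinates of $e$ in a fixed basis of $\mathbb D$ are the operators $\partial_j$. The $\mathcal D$-field is *inversive* if the endomorphisms $\sigma_i=(1\otimes\pi_i)e$ are bijective. Examples include fields with finitely many derivations and automorphisms, with no commutation imposed.

Let $\mathbb U$ be a monster model of the model companion $\mathcal D\text{-CF}_0$, and let $C=\{x\in\mathbb U:e(x)=x\otimes1\}$ be its field of constants. A small set $K\subset\mathbb U$ is *closed* if $K=\operatorname{acl}(K)$. Throughout, $X\perp_k Y$ denotes nonforking independence.

Let $k$ be closed and $p=\operatorname{tp}(a/k)$.

- $p$ is *finite-dimensional* if $\operatorname{trdeg}(\operatorname{acl}(ka)/k)<\infty$.
- $p$ is *almost internal to $C$* if $a\in\operatorname{acl}(B\cup C)$ for some $B\supseteq k$ with $a\perp_kB$.
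- $p$ is *one-based* if $K\perp_{K\cap L}L$ whenever $L\supseteq k$ is closed and $K=\operatorname{acl}(ka_1\dots a_n)$ with all $a_i$ realising $p$.

### Previous results

The Zilber dichotomy is due to Hrushovski and Sokolović [HS] for $\mathrm{DCF}_0$, and to Chatzidakis and Hrushovski [CH] for $\mathrm{ACFA}_0$. Pillay and Ziegler [PZ] strengthened both results to the canonical base property. Moosa and Scanlon extended that method as follows.

**Fact 1.1** ([MS, Corollaries 6.18 and 6.19]). *Let $\operatorname{tp}(a/k)$ be finite-dimensional.*

1. *If $L\supseteq k$ is closed and interalgebraic with $\operatorname{Cb}(a/L)$ over $k$, then $\operatorname{tp}(L/\operatorname{acl}(ka))$ is almost internal to $C$.*
2. *If $\operatorname{SU}(a/k)=1$, then $\operatorname{tp}(a/k)$ is one-based or almost internal to $C$.*

They ask in [MS, Remark 6.20] whether finite-dimensionality is needed in (2).

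The hypothesis has been removed for two theories of commuting operators: by Bustamante Medina [B2] for one derivation and one automorphism, and by León Sánchez [L2] for $\mathrm{DCF}_{0,m}$. Both proofs follow the analysis of regular types in [MPS]. That analysis uses Kolchin polynomials and ordinal-valued Lascar rank, which are not available for free operators in general.

For $\mathrm{DCF}_{0,m}\mathrm A$ [L1], and for the Lie-commuting and iterative operators of Dobrowolski and León Sánchez [DL], the dichotomy and the canonical base property were proved for finite-dimensional types. Infinite-dimensional minimal types are known to exist in difference-differential fields [B1] and in $\mathrm{DCF}_{0,2}$. For the latter see Kowalski [K], who also reports examples from joint work with Freitag and León Sánchez.

### New results

Call $\operatorname{tp}(a/k)$ *field-like* if there are a closed $B\supseteq k$ and $\lambda\in C\setminus B$ such that
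$$a\perp_kB\qquad\text{and}\qquad \operatorname{acl}(Ba)=B(\lambda)^{\mathrm{alg}}.$$
A field-like type is almost internal to $C$ and satisfies $\operatorname{trdeg}(\operatorname{acl}(ka)/k)=1$.

**Theorem A.** *In $\mathcal D\text{-CF}_0$, every type of SU-rank one over a closed set is one-based or field-like.*

This answers the question of Moosa and Scanlon. The proof does not use Fact 1.1.

**Theorem B.** *Let $K$ and $L$ be closed, and suppose that at least one of them has finite SU-rank over $K\cap L$. Then $\operatorname{Cb}(K/L)$ has finite transcendence degree over $K\cap L$, and $\operatorname{tp}(\operatorname{Cb}(K/L)/K)$ is almost internal to $C$. In particular, Fact 1.1(1) holds for every type of finite SU-rank.*

**Theorem C.** *If $\dim_A\mathbb D\ge3$, then every completion of $\mathcal D\text{-CF}_0$ has a type of SU-rank one over $\operatorname{acl}(\emptyset)$ that is not finite-dimensional.*

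When $\dim_A\mathbb D\le2$, the theory is $\mathrm{ACF}_0$, $\mathrm{DCF}_0$ or $\mathrm{ACFA}_0$, with names for $A$. So Theorems A and B cover new types for every $\mathcal D$ outside these classical cases. Section 8 extends them to the theories of [L1] and [DL].

### Method

A minimal type that is not one-based gives a plane with a rank two family of lines. Two independent points on a generic line are independent points of the plane. We let the second point approach the first, and show that the resulting tangent vector is a generic tangent vector of the plane (Proposition 4.2). Rescaling one of its components by a constant then yields Theorem A.

In infinite dimension, genericity of the tangent vector cannot be proved by counting dimensions. Instead, the operators give a uniform bound on the pole orders of infinitely many differential forms, and Nakayama's argument applies.

This step is the main new idea. The reduction to plane curves in Section 3 is classical; see [P] and, for simple theories, [dPK]. Section 6 adapts arguments of Chatzidakis [C] and of Palacín and Wagner [PW]. We prove the forms of these results that we need.

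## 2. Preliminaries

Let $\Theta$ consist of the operators $\partial_j$ and $\sigma_i^{-1}$. A subset of an inversive $\mathcal D$-field is *$\Theta$-stable* if every member of $\Theta$ maps it into itself.

For any $A$-algebra $R$, the map $R\otimes_A\mathbb D\to R^{s+1}$ given by the $\pi_i$ is surjective with nilpotent kernel. Hence:
$$u\in R\otimes_A\mathbb D\text{ is a unit if and only if every }(1\otimes\pi_i)(u)\text{ is a unit.}\tag{2.1}$$
It follows that the ring and the field generated over $A$ by a $\Theta$-stable set are $\Theta$-stable. It also follows that we can adjoin a transcendental constant to any inversive $\mathcal D$-field. If $\lambda$ is a constant, then $\theta(\lambda x)=\lambda\theta(x)$ for all $\theta\in\Theta$.

We use the following results of [MS].

- **(F1)** $\operatorname{acl}(B)$ is the field-theoretic algebraic closure of the inversive $\mathcal D$-field generated by $B$. So the closed sets are the small, algebraically closed, $\Theta$-stable subfields containing $A$ [MS, Lemma 5.3 and Proposition 5.5].
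- **(F2)** The theory is simple. For closed $K,L\supseteq k$, we have $K\perp_kL$ if and only if $K$ and $L$ are algebraically independent, equivalently linearly disjoint, over the closed set $k$ [MS, Theorem 5.9].
- **(F3)** Every small inversive $\mathcal D$-field extension of a closed $M$ embeds in $\mathbb U$ over $M$ [MS, Corollary 4.7 and Proposition 5.2].

In particular, $\operatorname{acl}(KL)=(KL)^{\mathrm{alg}}$ for closed $K,L$.

We write $\operatorname{SU}(K/k)$ for the supremum of $\operatorname{SU}(a/k)$ over finite tuples $a$ from $K$. If this is finite and $k\subseteq K$ are closed, then $K=\operatorname{acl}(ka)$ for a finite tuple $a$. Finite SU-rank is additive in towers. A *copy* of $K$ over $L$ is the image of $K$ under an automorphism of $\mathbb U$ fixing $L$ pointwise.

**Lemma 2.1.** *For closed $K,L$ there is a smallest closed $B\subseteq L$ with $K\perp_BL$. We denote it by $\operatorname{Cb}(K/L)$; it contains $K\cap L$. The following hold, all sets being closed.*

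*(a) If $L\subseteq L'$ and $K\perp_LL'$, then $\operatorname{Cb}(K/L')=\operatorname{Cb}(K/L)$.*

*(b) If $K\perp_EE'$ and $K\perp_{E'}E$, then $K\perp_{E\cap E'}EE'$.*

*(c) If $K_1,K_2,\dots$ are copies of $K$ over $L$ that are independent over $L$, then $\operatorname{Cb}(K/L)\subseteq\operatorname{acl}(K_1K_2\dots)$.*

*(d) If $k\subseteq K\cap L$ and $K$ has finite rank over $k$, then so does $\operatorname{Cb}(K/L)$.*

*(e) If $K\cap L=k\subseteq k'$ and $k'\perp_kKL$, then $\operatorname{acl}(k'K)\cap\operatorname{acl}(k'L)=k'$.*

*Proof.* Let $E\subseteq L$ be closed. By (F1) and (F2), $K\perp_EL$ holds exactly when the Zariski locus over $L$ of every finite tuple from $K$ is defined over $E$. Take $B$ to be the closure of the smallest fields of definition of these loci.

Part (a) follows from transitivity. For (b), both $E$ and $E'$ contain $\operatorname{Cb}(K/\operatorname{acl}(EE'))$. Part (c) holds because the field of definition of a variety lies in the field generated by sufficiently many independent generic points.

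For (d), take copies such that $K,K_1,K_2,\dots$ are independent over $L$. Put $k_m=\operatorname{acl}(kK_1\dots K_m)$ and $k_\infty=\bigcup_m k_m$. Choose $m$ minimising $\operatorname{SU}(K/k_m)$, so that $K\perp_{k_m}k_\infty$. We have $K\perp_BLk_\infty$, and $B\subseteq k_\infty$ by (c). Hence $K\perp_{k_m}Lk_\infty$. By (a), $B\subseteq k_m$, and $k_m$ has finite rank over $k$.

For (e), let $E$ be the intersection. Then $E\perp_KL$ and $E\perp_LK$, so $E\perp_kKL$ by (b). Thus $E\perp_{k'}K$. Since $E\subseteq\operatorname{acl}(k'K)$, we get $E=k'$. ∎

If $K=\operatorname{acl}(ka)$ and $k\subseteq L$, then $\operatorname{Cb}(K/L)$ is interalgebraic over $k$ with the usual canonical base of $\operatorname{tp}(a/L)$; see [MS, Claim 6.17].

## 3. Plane configurations

A *plane configuration* over a closed $k$ consists of closed $X,Y,L\supseteq k$ such that, with $K=\operatorname{acl}(XY)$ and $M=\operatorname{acl}(KL)$, we have $K\cap L=k$ and
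$$\operatorname{SU}(X/k)=\operatorname{SU}(Y/k)=1,\qquad \operatorname{SU}(K/k)=\operatorname{SU}(L/k)=2,\qquad \operatorname{SU}(M/k)=3.$$
One should think of $K$ as a point, with coordinates $X$ and $Y$, on a line $L$.

The rank conditions give $X\perp_kY$. Neither $X$ nor $Y$ lies in $L$, so
$$X\perp_kL,\qquad Y\perp_kL,\qquad M=\operatorname{acl}(LX)=\operatorname{acl}(LY).$$

**Lemma 3.1.** *In a plane configuration, let $K'$ be a copy of $K$ over $L$ with $K'\perp_LK$. Then $L\subseteq\operatorname{acl}(KK')$ and $K\perp_kK'$. The same holds with the roles of $K$ and $L$ exchanged.*

*Proof.* Suppose $L\not\subseteq\operatorname{acl}(KK')$. Since $\operatorname{SU}(L/K)=\operatorname{SU}(L/K')=1$, we have $L\perp_KK'$ and $L\perp_{K'}K$. Also $K\cap K'\subseteq K\cap L=k$. Lemma 2.1(b) gives $L\perp_kK$, contradicting $\operatorname{SU}(M/k)=3$.

Therefore $\operatorname{SU}(KK'/k)=\operatorname{SU}(LKK'/k)=2+1+1=4$, which gives $K\perp_kK'$. The hypotheses used are symmetric in $K$ and $L$. ∎

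**Proposition 3.2.** *Let $k_0$ be closed, let $a_1,\dots,a_r$ be finite tuples of SU-rank at most one over $k_0$, and put $K_0=\operatorname{acl}(k_0a_1\dots a_r)$. Suppose $K_0\not\perp_{K_0\cap L_0}L_0$ for some closed $L_0\supseteq k_0$. Then there is a plane configuration $X,Y,L$ over some $k\supseteq k_0$ with $Y=\operatorname{acl}(ka_i)$ for some $i$.*

*Proof.* Call $(k,b,L)$ *bad* if $k_0\subseteq k\subseteq L$ are closed, $b=(b_1,\dots,b_n)$ is a subsequence of $(a_1,\dots,a_r)$, and
$$\operatorname{acl}(kb)\cap L=k,\qquad b\not\perp_kL.$$
Bad triples exist by hypothesis. Take one with $n$ minimal, and put $K=\operatorname{acl}(kb)$.

By minimality, no $b_i$ is algebraic over $k$ and the other entries, and every proper subsequence of $b$ is independent from $L$ over $k$. Hence
$$\operatorname{SU}(K/k)=n,\qquad \operatorname{SU}(K/L)=n-1.$$
We have $n\ge2$, since $n=1$ would give $K\subseteq L$.

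*We claim that $n=2$.* Put $L_1=\operatorname{acl}(Lb_1)$ and $K_1=K\cap L_1$. The triple $(K_1,(b_2,\dots,b_n),L_1)$ is not bad, so $K\perp_{K_1}L_1$. Thus $\operatorname{SU}(K/K_1)=n-2$ and $\operatorname{SU}(K_1/k)=2$.

Put $k'=\operatorname{acl}(kb_3\dots b_n)$. The proper subsequence $(b_1,b_3,\dots,b_n)$ has rank $n-1$ over $L$, so $k'\perp_kL_1$. Counting ranks gives $\operatorname{acl}(k'K_1)=K$. Lemma 2.1(e), applied to $K_1$ and $L$, now gives $K\cap\operatorname{acl}(k'L)=k'$. Moreover $\operatorname{SU}(K/k')=2$ and $\operatorname{SU}(K/k'L)=1$. So $(k',(b_1,b_2),\operatorname{acl}(k'L))$ is bad, proving the claim.

Replacing $L$ by $\operatorname{Cb}(K/L)$ preserves badness and makes $d=\operatorname{SU}(L/k)$ finite. Among bad triples with $n=2$, choose one with $d$ minimal. Then $L=\operatorname{Cb}(K/L)$. Also $d\ge2$, since $d\le1$ would give $L\subseteq K$.

Let $K'$ be a copy of $K$ over $L$ with $K'\perp_LK$. Put
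$$M'=\operatorname{acl}(LK'),\qquad E=\operatorname{acl}(KK')\cap M'.$$
Then $\operatorname{acl}(Eb)\cap M'=E$, and
$$\operatorname{SU}(M'/E)\le\operatorname{SU}(M'/K')=d-1.$$
So $(E,b,M')$ is not bad, which means $K\perp_EM'$. Therefore
$$L=\operatorname{Cb}(K/M')\subseteq E\subseteq\operatorname{acl}(KK').$$
This gives $d+2=\operatorname{SU}(KK'/k)\le4$, so $d=2$. Take $X=\operatorname{acl}(kb_1)$ and $Y=\operatorname{acl}(kb_2)$. ∎

## 4. Degenerating two points to a tangent vector

Let $L\subseteq M$ be closed. Fix an automorphism $m\mapsto m'$ of $\mathbb U$ over $L$ such that $M'\perp_LM$. By (F2), the ring $R$ generated by $M$ and $M'$ is $M\otimes_LM$.

Adjoin a transcendental constant $t$ to form the inversive $\mathcal D$-field $F=\operatorname{Frac}(R)(t)$. For $m\in M$ put
$$\Delta m=\frac{m'-m}{t}.$$
The map $\Delta$ is $L$-linear and commutes with $\Theta$. Let $\mathcal R\subseteq F$ be the ring generated by $M$, $t$ and $\Delta M$. It contains $M'$, since $m'=m+t\Delta m$. Geometrically, this is the usual deformation to the normal cone of the diagonal.

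**Lemma 4.1.** *The ideal $t\mathcal R$ is prime. The localisation $O$ of $\mathcal R$ at this ideal is a $\Theta$-stable discrete valuation ring, with uniformiser $t$ and fraction field $F$. Its residue field $G=O/tO$ is an inversive $\mathcal D$-field extension of $M$.*

*Let $\delta m\in G$ be the residue of $\Delta m$. Then $\delta:M\to G$ is an $L$-derivation commuting with $\Theta$, we have $G=M(\delta M)$, and the induced $M$-linear map $\Omega_{M/L}\to G$ is injective.*

*Proof.* Let $I$ be the kernel of the multiplication map $R\to M$. It is generated by the elements $m'-m$. We first check that
$$\operatorname{gr}_IR=\operatorname{Sym}_M\Omega_{M/L},\qquad \bigcap_nI^n=0,\tag{4.1}$$
where the class of $m'-m$ corresponds to $dm$.

Let $M_0/L$ be a finitely generated field subextension of $M/L$. The ring $R_0=M_0\otimes_LM_0$ is a regular Noetherian domain, and its diagonal ideal $I_0$ is maximal. So (4.1) holds for $(R_0,I_0)$. Taking direct limits gives the first assertion.

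In characteristic zero, $M\otimes_{M_0}\Omega_{M_0/L}\to\Omega_{M/L}$ is injective. Hence $\operatorname{gr}_{I_0}R_0\to\operatorname{gr}_IR$ is injective, and an element of $I_0^n\setminus I_0^{n+1}$ does not lie in $I^{n+1}$. This gives the second assertion.

Now $\mathcal R=\bigoplus_{n\in\mathbb Z}I^nt^{-n}$, where $I^n=R$ for $n\le0$. By (4.1), the quotient $\mathcal R/t\mathcal R=\operatorname{Sym}_M\Omega_{M/L}$ is a domain, and $\bigcap_nt^n\mathcal R=0$. So $O$ is a discrete valuation ring with uniformiser $t$, and $G=\operatorname{Frac}(\operatorname{Sym}_M\Omega_{M/L})$. Under this identification, $\delta$ is the universal $L$-derivation.

The ring $\mathcal R$ is $\Theta$-stable. Each $\sigma_i$ restricts to an automorphism of $\mathcal R$ fixing $t$, so it preserves $\mathcal R\setminus t\mathcal R$. By (2.1), $O$ is $\Theta$-stable. The ideal $tO$ is $\Theta$-stable too. So the operators descend to $G$, where they commute with $\delta$. ∎

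**Proposition 4.2.** *In this situation, let $K$ and $k\subseteq K\cap L$ be closed. Assume that $M=\operatorname{acl}(KL)=\operatorname{acl}(Kc)$ for some finite tuple $c$, and that:*

- **(H1)** *$K\perp_kK'$ and $L\subseteq\operatorname{acl}(KK')$;*
- **(H2)** *$M$ is algebraic over the subfield $K(\delta K)$ of $G$.*

*Then, for any transcendence basis $(\xi_\alpha)$ of $K/k$, the family $(\delta\xi_\alpha)$ is algebraically independent over $K$.*

*Proof.* By (H1), the elements $\xi_\alpha$ and $\Delta\xi_\alpha$ together form a transcendence basis $Z$ of $F/k(t)$. In $\Omega=\Omega_{F/k(t)}$, consider the $O$-modules
$$\Lambda=\bigoplus_{z\in Z}O\,dz\ \subseteq\ \Lambda_1=\sum_{f\in O}O\,df.$$
We shall show that they are equal. For $n\ge0$ put
$$W_n=\{f\in O:t^n\,df\in\Lambda\}.$$
Each $W_n$ is a subring of $O$ containing $t$. If $f\in W_n$ is a unit of $O$, then $f^{-1}\in W_n$. Since the $dz$ form an $F$-basis of $\Omega$, we have $\bigcup_nW_n=O$.

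*Step 1: $K$, $K'$ and $\Delta K$ lie in $W_0$.*

For $f\in K$, write $df=\sum f_\alpha\,d\xi_\alpha$, a finite sum with $f_\alpha=\partial f/\partial\xi_\alpha\in K$. Then $df'=\sum f'_\alpha\,d\xi'_\alpha$. Since $\xi'_\alpha=\xi_\alpha+t\Delta\xi_\alpha$, we obtain
$$d(\Delta f)=\sum\big(\Delta f_\alpha\,d\xi_\alpha+f'_\alpha\,d(\Delta\xi_\alpha)\big).$$
All three differentials lie in $\Lambda$.

*Step 2: each $W_n$ is $\Theta$-stable.*

Let $g:F\to F\otimes_A\mathbb E$ be either $e$, with $\mathbb E=\mathbb D$, or some $\sigma_i^{-1}$, with $\mathbb E=A$. Regard $\Omega\otimes_A\mathbb E$ as an $F$-module through $g$. Then $(d\otimes1)\circ g$ is a derivation from $F$ to this module. It vanishes on $k(t)$, because $g(k(t))\subseteq k(t)\otimes_A\mathbb E$. Hence it factors through $\Omega$.

Let $f\in W_n$, and write $t^n\,df=\sum r_z\,dz$ with $r_z\in O$. Since $g(t)=t\otimes1$, the factorisation gives
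$$t^n\,(d\otimes1)(gf)=\sum g(r_z)\,(d\otimes1)(gz).$$
Here $g(r_z)\in O\otimes_A\mathbb E$, and the coordinates of $gz$ lie in $K\cup\Delta K\subseteq W_0$. So the right side belongs to $\Lambda\otimes_A\mathbb E$. Thus every coordinate of $gf$ lies in $W_n$.

*Step 3: $t^N\Lambda_1\subseteq\Lambda$ for some $N$.*

Choose $n$ such that the finite tuples $c$ and $c'$ lie in $W_n$. Then $W_n\cap M$ is a $\Theta$-stable subfield of $M$ containing $K$ and $c$.

This subfield is algebraically closed. Indeed, if $f\in M$ is algebraic over it, then $df$ is an $M$-linear combination of differentials of its elements, and $M\subseteq O$. By (F1), we conclude that $M\subseteq W_n$. The same argument gives $M'\subseteq W_n$.

It follows that $\Delta M\subseteq W_{n+1}$. So $W_{n+1}$ contains $\mathcal R$, and hence equals $O$. Take $N=n+1$.

*Step 4: $\Lambda_1=\Lambda$.*

The quotient $V=\Lambda_1/(\Lambda+t\Lambda_1)$ is a $G$-vector space. Since $d(tf)=t\,df$, the map $d$ induces a derivation $G\to V$ whose image spans $V$. By Step 1, this derivation vanishes on $K(\delta K)$.

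As $M$ is algebraic over $KL$, the set $\delta M$ lies in the $M$-span of $\delta K$. So (H2) implies that $G=M(\delta M)$ is algebraic over $K(\delta K)$. In characteristic zero the derivation must therefore vanish, and $V=0$.

Thus $\Lambda_1=\Lambda+t\Lambda_1$. Iterating and using Step 3 gives
$$\Lambda_1=\Lambda+t^N\Lambda_1=\Lambda.$$

*Step 5: conclusion.*

Step 4 says that each partial derivative $\partial/\partial z$ of $F/k(t)$, for $z\in Z$, maps $O$ into $O$. It kills $t$, so it induces a $k$-derivation of $G$. This derivation takes the value $1$ on the residue of $z$, and the value $0$ on the residues of the other members of $Z$.

Hence the residues $\xi_\alpha,\delta\xi_\alpha$ have linearly independent differentials in $\Omega_{G/k}$. In characteristic zero, they are therefore algebraically independent over $k$. Since $K$ is algebraic over the field generated by $k$ and the $\xi_\alpha$, the result follows. ∎

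## 5. Proof of Theorem A

**Proposition 5.1.** *Let $X,Y,L$ be a plane configuration over $k$. Then there are a closed $B\supseteq k$ and $\lambda\in C\setminus B$ such that $Y\perp_kB$ and $\operatorname{acl}(BY)=B(\lambda)^{\mathrm{alg}}$.*

*Proof.* Let $K=\operatorname{acl}(XY)$ and $M=\operatorname{acl}(KL)$. Construct $\delta:M\to G$ as in Lemma 4.1, and adjoin a transcendental constant $\lambda$ to $G$. By (F3), we may regard $G(\lambda)$ as a $\mathcal D$-subfield of $\mathbb U$ containing $M$.

*Step 1: Proposition 4.2 applies.*

Since $\operatorname{SU}(M/K)=1$, we have $M=\operatorname{acl}(Kc)$ for a finite tuple $c$. Lemma 3.1 gives (H1).

Suppose (H2) fails. The field $E=K(\delta K)^{\mathrm{alg}}$ is closed and does not contain $M$. As $\operatorname{SU}(M/K)=1$, we get $M\perp_KE$. So $M$ and $E$ are linearly disjoint over $K$.

Let $(\xi_\alpha)$ be a transcendence basis of $K/k$. It is algebraically dependent over $L$, because $K\not\perp_kL$. Thus the elements $\delta\xi_\alpha\in E$ are linearly dependent over $M$, and hence over $K$. Choose a nontrivial relation $\sum f_\alpha\,\delta\xi_\alpha=0$ with $f_\alpha\in K$, and put
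$$\omega=\sum f_\alpha\,d\xi_\alpha\in\Omega_{\mathbb U/k}.$$
Then $\omega\ne0$. By Lemma 4.1, the same sum vanishes in $\Omega_{M/L}$. Hence $\omega$ lies in the $\mathbb U$-span of $dL$.

Let $L''$ be a copy of $L$ over $K$ with $L''\perp_KL$. Automorphisms over $K$ fix $\omega$, so $\omega$ also lies in the span of $dL''$. But $L\perp_kL''$ by Lemma 3.1, so these two spans meet in $0$. This contradiction proves (H2).

*Step 2: rescaling.*

Let $\zeta$ and $\eta$ be transcendence bases of $X/k$ and $Y/k$. Together they form a transcendence basis of $K/k$. Put
$$E_0=K(\delta X)^{\mathrm{alg}}=K(\delta\zeta)^{\mathrm{alg}},\qquad E_1=E_0(\lambda\,\delta Y)^{\mathrm{alg}}=E_0(\lambda\,\delta\eta)^{\mathrm{alg}}.$$
Both fields are closed, because $\delta X$ and $\lambda\,\delta Y$ are $\Theta$-stable.

By Proposition 4.2, the family $\delta\eta$ is algebraically independent over $E_0$. Since $\lambda$ is transcendental over $G$, the family $(\lambda,\lambda\,\delta\eta)$ is algebraically independent over $E_0$ too. In particular,
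$$\lambda\notin E_1.$$

We also have
$$\operatorname{acl}(E_1M)=E_1(\lambda)^{\mathrm{alg}}.\tag{5.1}$$
Indeed, the right side contains $K$, $\delta X$ and $\delta Y$. So it contains $\delta K$, and then $M$ by (H2). Conversely, $Y$ is algebraic over $LX$, so $\delta Y$ lies in the $M$-span of $\delta X$. For any member $y$ of $\eta$, the left side therefore contains $\delta y\ne0$ and $\lambda\,\delta y$. Hence it contains $\lambda$.

*Step 3: transfer to $Y$.*

Take an automorphism $m\mapsto m^*$ of $\mathbb U$ over $L$ with $M^*\perp_LME_1$. Put $B=\operatorname{acl}(E_1X^*)$. Since $X^*\perp_kL$, we have $X^*\perp_kME_1$. By (5.1), $X^*\perp_{E_1}\lambda$, and so $\lambda\notin B$.

The field $\operatorname{acl}(BY^*)$ contains $K$ and $K^*$. So it contains $M$ by Lemma 3.1, and then $\lambda$ by (5.1). Conversely, $B(\lambda)^{\mathrm{alg}}$ contains $L$ and $X^*$, hence $Y^*$. Thus
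$$\operatorname{acl}(BY^*)=B(\lambda)^{\mathrm{alg}}.$$
In particular $Y^*\not\subseteq B$. Since $Y^*$ has rank one over $k$, we get $Y^*\perp_kB$. Applying the inverse automorphism finishes the proof. ∎

**Corollary 5.2.** *Let $k_0$ be closed, let $a_1,\dots,a_r$ have SU-rank at most one over $k_0$, and put $N=\operatorname{acl}(k_0a_1\dots a_r)$. If no $\operatorname{tp}(a_i/k_0)$ is field-like, then $N\perp_{N\cap L}L$ for every closed $L\supseteq k_0$.*

*Proof.* Otherwise, Proposition 3.2 gives a plane configuration over some $k\supseteq k_0$ with $Y=\operatorname{acl}(ka_i)$. Since $\operatorname{SU}(a_i/k)=1$, we have $a_i\perp_{k_0}k$. Proposition 5.1 then shows that $\operatorname{tp}(a_i/k_0)$ is field-like. ∎

Taking all the $a_i$ to realise the same type proves **Theorem A**.

## 6. Proof of Theorem B

All fields in this section are closed. Write $P\preceq Q$ if $\operatorname{trdeg}(PQ/Q)<\infty$. This relation is transitive.

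Suppose $k\subseteq K\cap Q$ and $K$ has finite rank over $k$. Then there is a largest $P$ with $k\subseteq P\subseteq K$ and $P\preceq Q$. Indeed, the closure of the compositum of two such fields is another, so one of maximal rank is the largest.

The first lemma is standard; compare [P, Chapter 2, Lemma 5.1].

**Lemma 6.1.** *If $k\subseteq L$ and $0<\operatorname{SU}(L/k)<\omega$, then there are $k\subseteq k'\subseteq H\subseteq\operatorname{acl}(k'L)$ with $k'\perp_kL$ and $\operatorname{SU}(H/k')=1$.*

*Proof.* Put $n=\operatorname{SU}(L/k)$, and choose $E\supseteq k$ with $\operatorname{SU}(L/E)=n-1$. Replace $E$ by $\operatorname{Cb}(L/E)$, which has finite positive rank over $k$. Choose $k'\supseteq k$ with $\operatorname{SU}(E/k')=1$ and $k'\perp_EL$.

Then $\operatorname{Cb}(L/\operatorname{acl}(Ek'))=E\not\subseteq k'$, so $L\not\perp_{k'}E$. This gives both $E\subseteq\operatorname{acl}(k'L)$ and $\operatorname{SU}(L/k')>n-1$. Take $H=\operatorname{acl}(k'E)$. ∎

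**Lemma 6.2.** *Let $K\supseteq k$ have finite rank over $k$. Suppose that no $P$ with $k\subsetneq P\subseteq K$ satisfies $P\preceq k$. Then $K\perp_kL$ whenever $K\cap L=k$.*

*Proof.* Suppose $K\cap L=k$ but $K\not\perp_kL$. Replacing $L$ by $\operatorname{Cb}(K/L)$, we may assume that $L$ has finite rank over $k$.

Among all $k'\supseteq k$ with $k'\perp_kK$ and $k'\perp_LK$, choose one minimising $\operatorname{SU}(L/k')$. This rank is positive. By Lemma 6.1, there are
$$k'\subseteq k''\subseteq H\subseteq\operatorname{acl}(k''L),\qquad k''\perp_{k'}L,\qquad \operatorname{SU}(H/k'')=1.$$
Moving $k''$ and $H$ over $\operatorname{acl}(k'L)$, we may assume $k''\perp_{k'}LK$. Then $k''\perp_kK$ and $H\perp_LK$. Since $\operatorname{SU}(L/H)<\operatorname{SU}(L/k')$, minimality gives $H\not\perp_kK$.

Put $P=\operatorname{Cb}(H/K)$. We claim that
$$P\not\perp_kL.\tag{6.1}$$
Otherwise $P\perp_LH$ would give $P\perp_kH$. Together with $H\perp_PK$, this would give $H\perp_kK$. In particular, $P\ne k$.

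Take copies $(k''_i,H_i)_{i\ge1}$ of $(k'',H)$ over $K$, independent over $K$. Write $H_i=\operatorname{acl}(k''_ib_i)$ with $b_i$ finite, and put $k^*=\operatorname{acl}(\bigcup_i k''_i)$. Then $k^*\perp_kK$ and $\operatorname{SU}(b_i/k^*)\le1$. By Lemma 2.1(c), and since $P$ has finite rank over $k$, for some $m$ we have
$$P\subseteq N:=\operatorname{acl}(k^*b_1\dots b_m).$$

Suppose some $\operatorname{tp}(b_i/k^*)$ is field-like. It is then a nonforking extension of $\operatorname{tp}(b_i/k''_i)$, so $\operatorname{trdeg}(H/k'')=1$. Hence
$$\operatorname{trdeg}(P/k)=\operatorname{trdeg}(Pk^*/k^*)\le m,$$
contrary to the hypothesis on $K$. So Corollary 5.2 applies to $N$ over $k^*$.

Move $k^*$ and $N$ over $P$ so that $N\perp_PL$. Then $k^*\perp_kPL$. Put $L^*=\operatorname{acl}(k^*L)$. Independence and Lemma 2.1(e) give
$$N\cap L^*\subseteq\operatorname{acl}(k^*P)\cap L^*=k^*.$$
By Corollary 5.2, $P\perp_{k^*}L$. Since $P\perp_kk^*$, this contradicts (6.1). ∎

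**Lemma 6.3.** *Let $P$ and $Q$ have finite rank over $k=P\cap Q$. If $P\preceq Q\preceq P$, then $P\preceq k$.*

*Proof.* Put $E_0=P$ and $E_1=Q$. Recursively, let $E_{i+1}$ be a copy of $E_{i-1}$ over $E_i$ with $E_{i+1}\perp_{E_i}P$. By induction, $E_i\cap E_{i+1}=k$ and $E_i\preceq E_{i+1}\preceq E_i$. Moreover,
$$\operatorname{SU}(P/E_i)=\operatorname{SU}(P/E_iE_{i+1})\le\operatorname{SU}(P/E_{i+1})\le\operatorname{SU}(P/k).$$
For some $i$, the first inequality is an equality, so $P\perp_{E_{i+1}}E_i$. Lemma 2.1(b) then gives $P\perp_kE_i$. Since $P\preceq E_i$, we get $P\preceq k$. ∎

*Proof of Theorem B.* Put $k=K\cap L$. Assume first that both $K$ and $L$ have finite rank over $k$. Define:

- $L_0$ to be the largest field between $k$ and $L$ with $L_0\preceq k$;
- $Q=L\cap\operatorname{acl}(KL_0)$;
- $P$ to be the largest field between $k$ and $K$ with $P\preceq Q$.

By maximality of $P$, the extension $K/P$ satisfies the hypothesis of Lemma 6.2, and $K\cap\operatorname{acl}(PQ)=P$. Hence $K\perp_PQ$. Since $L_0\subseteq Q\subseteq\operatorname{acl}(KL_0)$, this implies $Q\subseteq\operatorname{acl}(PL_0)$. So $Q\preceq P$.

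Lemma 6.3 now gives $Q\preceq k$, that is, $Q=L_0$. Apply Lemma 6.2 to the extension $L/L_0$ and the field $\operatorname{acl}(KL_0)$. We obtain $L\perp_{L_0}K$. Thus $\operatorname{Cb}(K/L)\subseteq L_0$ has finite transcendence degree over $k$.

In general, put $K_1=\operatorname{Cb}(L/K)$ and $L_1=\operatorname{Cb}(K/L)$. Their intersection is $k$, and both have finite rank over $k$ by Lemma 2.1(d).

Let $E=\operatorname{Cb}(K_1/L_1)$. Then $K_1\perp_EL$ and $K\perp_{K_1}L$, so $K\perp_EL$. Hence $E=L_1$. Symmetrically, $\operatorname{Cb}(L_1/K_1)=K_1$.

By the first part, $K_1$ and $L_1$ both have finite transcendence degree over $k$. Fact 1.1(1) shows that $\operatorname{tp}(L_1/K_1)$ is almost internal to $C$. So is its nonforking extension $\operatorname{tp}(L_1/K)$. ∎

## 7. Proof of Theorem C

**Two operators.** All simple $\mathbb D$-modules have dimension one over $A$. So there is an ideal $J\subseteq\ker\pi_0$ with $\dim_A\mathbb D/J=3$.

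Up to isomorphism there are five possibilities for $(\mathbb D/J,\pi_0)$, with $\pi_0$ the residue map of the first factor. In each case, an inversive structure $\bar e$ for $\mathbb D/J$ is equivalent to a pair of $A$-linear operators $S,T$ as follows.

| $\mathbb D/J$ | $\bar e(x)$ | $S$ | $T$ |
|---|---|---|---|
| $A\times A\times A$ | $(x,\ Sx,\ Tx)$ | automorphism | automorphism |
| $A[\epsilon]/(\epsilon^2)\times A$ | $(x+\epsilon Tx,\ Sx)$ | automorphism | derivation |
| $A\times A[\epsilon]/(\epsilon^2)$ | $(x,\ Sx+\epsilon STx)$ | automorphism | derivation |
| $A[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$ | $x+\epsilon_1Sx+\epsilon_2Tx$ | derivation | derivation |
| $A[\epsilon]/(\epsilon^3)$ | $x+\epsilon Sx+\epsilon^2(\tfrac12S^2x+Tx)$ | derivation | derivation |

In particular, $S$ and $T$ are definable on $\mathbb U$. Put $\kappa=1$ if $T$ is an automorphism, and $\kappa=0$ otherwise. We shall impose the equations
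$$x_j=S^jx_0,\qquad Tx_0=\kappa x_0,\qquad Tx_j=\kappa x_j+x_0^{n_j}\quad(j\ge1),\tag{7.1}$$
for a rapidly increasing sequence of positive integers $n_j$.

**Choice of exponents.** Suppose $n_1,\dots,n_{i-1}$ have been chosen, and let $1\le r\le i$. Consider fields of characteristic zero with operators $S,T$ of the given kinds, a subfield $L$ preserved by both, and an element $x_0$. Write $x_j=S^jx_0$, and require:

1. $x_0,\dots,x_{r-1}$ are algebraically independent over $L$;
2. $x_0,\dots,x_r$ satisfy a nontrivial polynomial equation over $L$ of degree at most $i$;
3. $Tx_j$ is given by (7.1) for $0\le j<r$.

These structures form an elementary class, in a language with a predicate for $L$.

In any such structure, let $E$ be the relative algebraic closure of $L(x_0,\dots,x_{r-1})$. Both $S$ and $T$ map $L(x_0,\dots,x_{r-1})$ into $E$, so both preserve $E$. Therefore $y_i=Tx_i-\kappa x_i$ lies in $E$.

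By compactness, there is a number $\beta(i,r)$ such that, in every structure of the class, $(x_0,\dots,x_{r-1},y_i)$ satisfies a nontrivial equation over $L$ of degree at most $\beta(i,r)$. Choose
$$n_i>\max_{1\le r\le i}\beta(i,r).$$

**Construction of the type.** Let $k=\operatorname{acl}(\emptyset)$. Let $K$ be the rational function field over $k$ in variables $x_j$, indexed by $\mathbb Z$ if $S$ is an automorphism and by $j\ge0$ otherwise.

Extend $S$ and $T$ from $k$ by $Sx_j=x_{j+1}$, by (7.1), and by $Tx_j=\kappa x_j$ for $j<0$. When $\kappa=1$, these triangular formulas do define an automorphism. We obtain $\bar e:K\to K\otimes_A\mathbb D/J$.

To lift it, write $\mathbb D=\mathbb D_1\times\mathbb D_2$, where $\mathbb D_2$ is the product of the local factors contained in $J$. Extend $e$ from $k$ to the polynomial ring by setting $e(x_j)=(u_j,\ x_j\otimes1)$, where $u_j\in K\otimes_A\mathbb D_1$ is any lift of $\bar e(x_j)$.

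Each associated homomorphism either is one of those of $\bar e$, or acts by an automorphism on $k$ and fixes every $x_j$. All of them extend to automorphisms of $K$. By (2.1), $e$ extends to an inversive $\mathcal D$-field structure on $K$.

Embed $K$ in $\mathbb U$ over $k$ using (F3). Then $\operatorname{acl}(kx_0)=K^{\mathrm{alg}}$ has infinite transcendence degree over $k$.

**The type has rank one.** Let $L\supseteq k$ be closed with $x_0\not\perp_kL$. The $x_j$ are algebraically dependent over $L$. Shifting a relation by a power of $S$ if necessary, there is a least $r\ge0$ such that $x_0,\dots,x_r$ are algebraically dependent over $L$.

Suppose $r\ge1$. Then conditions 1–3 hold for all large $i$. So a nonzero polynomial over $L$ of degree less than $n_i$ vanishes at $(x_0,\dots,x_{r-1},x_0^{n_i})$. By condition 1, this polynomial is divisible by $Y-X_0^{n_i}$, which is impossible.

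Hence $r=0$ and $x_0\in L$. Every forking extension of $\operatorname{tp}(x_0/k)$ is thus algebraic, so $\operatorname{SU}(x_0/k)=1$. ∎

## 8. Operators with commutation rules

Fix an inversive $\mathcal D$-field $k_0$. Let $\Gamma$ be a set of identities $\sum_w c_w\,w(x)=0$, where the sums are finite, the $w$ are words in $\Theta$, and $c_w\in k_0$. Assume that in every inversive $\mathcal D$-field extension of $k_0$, the elements satisfying $\Gamma$ form a subfield containing $k_0$.

**Theorem D.** *Let $\mathcal T$ be a complete theory of inversive $\mathcal D$-fields satisfying $\Gamma$, with names for $k_0$. Suppose that its monster model is algebraically closed and satisfies (F1) over $k_0$, (F2), and (F3) for extensions satisfying $\Gamma$. Then Theorem A holds in $\mathcal T$. If Fact 1.1(1) holds in $\mathcal T$, then so does Theorem B.*

*Proof.* Sections 2–6 use (F3) only to embed the field $G(\lambda)$ in Proposition 5.1. This field is generated by $M$, $\delta M$ and $\lambda$.

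The elements of $M$ satisfy $\Gamma$. So do those of $\delta M$, because $\delta$ is $k_0$-linear and commutes with $\Theta$. So does $\lambda$, because $w(\lambda)=\lambda w(1)$. Hence $G(\lambda)$ satisfies $\Gamma$, and the required embedding exists.

Fact 1.1(1) is used only in the last paragraph of Section 6. ∎

Theorem D applies to the completions of $\mathrm{DCF}_{0,m}\mathrm A$. Their basic model theory is established in [L1], and the finite-dimensional canonical base property is [L1, Theorem 4.11].

It also applies to the theories $\mathcal D^\Gamma\text{-CF}$ of [DL] in characteristic zero, taking $\mathbb D$ to be the fibre product of the two local algebras used there. The subfield condition is [DL, Remark 3.3]. Properties (F1)–(F3) follow from the quantifier elimination in [DL, §6] by the standard amalgamation arguments of [MS, §5]. The finite-dimensional canonical base property is [DL, Theorem 6.11].

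In both settings, the dichotomy therefore holds for all minimal types, and the canonical base property holds for all types of finite rank.

## References

Numbered statements refer to the arXiv versions; for [MS], to the version dated August 27, 2013.

- **[B1]** R. Bustamante Medina, *Rank and dimension in difference-differential fields*, Notre Dame J. Formal Logic 52 (2011).
- **[B2]** R. Bustamante Medina, *Zilber's dichotomy for differentially closed fields with an automorphism*, arXiv:2006.12673.
- **[C]** Z. Chatzidakis, *A note on canonical bases and one-based types in supersimple theories*, Confluentes Math. 4 (2012); arXiv:1201.0134.
- **[CH]** Z. Chatzidakis and E. Hrushovski, *Model theory of difference fields*, Trans. Amer. Math. Soc. 351 (1999).
- **[dPK]** T. de Piro and B. Kim, *The geometry of 1-based minimal types*, Trans. Amer. Math. Soc. 355 (2003).
- **[DL]** J. Dobrowolski and O. León Sánchez, *Fields with Lie-commuting and iterative operators*, arXiv:2506.19489.
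- **[HS]** E. Hrushovski and Ž. Sokolović, *Minimal subsets of differentially closed fields*, unpublished manuscript.
- **[K]** P. Kowalski, *A minimal type of Morley rank $\omega$ in a partial differential field*, arXiv:2609.18730.
- **[L1]** O. León Sánchez, *On the model companion of partial differential fields with an automorphism*, Israel J. Math. 212 (2016); arXiv:1309.3539.
- **[L2]** O. León Sánchez, *Zilber dichotomy for $\mathrm{DCF}_{0,m}$*, arXiv:2411.04801.
- **[MPS]** R. Moosa, A. Pillay and T. Scanlon, *Differential arcs and regular types in differential fields*, J. Reine Angew. Math. 620 (2008).
- **[MS]** R. Moosa and T. Scanlon, *Model theory of fields with free operators in characteristic zero*, J. Math. Log. 14 (2014); arXiv:1212.5838.
- **[P]** A. Pillay, *Geometric Stability Theory*, Oxford University Press, 1996.
- **[PW]** D. Palacín and F. O. Wagner, *Ample thoughts*, J. Symbolic Logic 78 (2013); arXiv:1104.0179.
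- **[PZ]** A. Pillay and M. Ziegler, *Jet spaces of varieties over differential and difference fields*, Selecta Math. 9 (2003).
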